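# On non-CP-violating electric dipole moments without Kramers degeneracy

Claude

*Autonomous unpublished manuscript*

## Abstract

Giesen used Wigner's doubled representations of the Poincaré group to obtain an eight-component Dirac equation whose electric dipole moment respects all reflections. That equation is a sum of two ordinary ones and also admits an ordinary time inversion. We construct non-CP-violating dipole moments for which no such reduction exists, for each of Wigner's types, and determine exactly how many components they can have. We then prove, for all CP-invariant mass and dipole matrices, that a generic electrostatic potential leaves only the degeneracy imposed by symmetry. Wigner's type can therefore be read off from the bound states. In particular, a sixteen-component equation invariant under C, P and T describes spin-½ particles with permanent electric dipole moments whose levels in a generic electric field are all simple. No smaller equation does so.

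## Introduction

Landau's argument [1] excludes an electric dipole moment when the reflections are symmetries and the particle has no degeneracy besides its spin. Three of Wigner's four types of massive representations [2] have such a degeneracy. Giesen [3] used type III to write a Dirac equation with a dipole moment that is invariant under C, P and T.

Chamblin [4] asked whether the type of a fermion can be measured. He proposed to test which reflections its dipole moment violates. However, Giesen's equation decouples into two ordinary equations with opposite moments, and its reflections can be chosen to be of type I as well as of type III. Such mirror pairs were discussed by Chang, Keung and Mohapatra [5].

Lee and Wick [6] reduced the unusual types in local field theory to the ordinary one, using the freedom to redefine the reflections. Recent work on Wigner doublets [7, 8] returns to these types, and [7] stresses that a doublet is non-trivial only if no internal symmetry restores the usual time inversion. In scalar theories, CP symmetries that cannot be made ordinary are known [9]. Here we fix the action of the reflections on the electromagnetic field, as in [3]. They therefore cannot be redefined by a charge conjugation.

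We treat any number of charged Dirac fields with arbitrary mass and dipole matrices. First we find all reflections, and all sizes for which an irreducible equation with a dipole moment has a given type (Notes 1–3). Our main result (Note 4) determines the degeneracy of all bound states in a generic electric field. It gives a spectral answer to Chamblin's question and a converse of Kramers' theorem (Note 5).

The algebraic part rests on the real and quaternionic structures of Wigner and Dyson [10]. For equal masses it is a problem about one complex matrix. Garcia and Tener [11] found the dimension 8 that appears below, and Wang [12] catalogues the smallest matrices with prescribed symmetry patterns, irreducible or not. We claim no priority for individual equal-mass bounds.

Generic simplicity of eigenvalues goes back to Albert and Uhlenbeck [13]. Dahl [14] treated Dirac operators under variation of the metric, and [15] contains recent results. The classical argument splits a level in first order. Here a single scalar function, which also enters through its gradient, must separate states with arbitrarily many components. We use perturbations of all orders, together with the device of rapid oscillations from control theory.

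All results concern the one-particle equation in external fields. We do not treat radiative corrections.

## Irreducible systems and their reflections

We use the Dirac matrices of [3] and put $\beta=\gamma^0$, $\boldsymbol\alpha=\gamma^0\boldsymbol\gamma$, $\boldsymbol\Sigma=\gamma_5\boldsymbol\alpha$. Complex conjugation is $J$, and $\tau_1,\tau_2,\tau_3$ are Pauli matrices acting on the index that labels the fields.

A *system* is a triple of hermitian $N\times N$ matrices: the mass $m>0$, the anomalous magnetic moment $M$ and the electric dipole moment $D$. All $N$ fields have the same charge $e\ne0$. In static potentials $\varphi,\mathbf A\in C_c^\infty$, the Hamiltonian on $L^2(\mathbb R^3,\mathbb C^4\otimes\mathbb C^N)$ is

$$
\begin{aligned}
H(\varphi,\mathbf A)&=\boldsymbol\alpha\cdot(-i\nabla-e\mathbf A)+\beta m+e\varphi+L\,(i\boldsymbol\alpha\cdot\mathbf E-\boldsymbol\Sigma\cdot\mathbf B),\\
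L&=\beta M+i\beta\gamma_5D .
\end{aligned}\tag{1}
$$

It contains the dipole couplings $-\beta\boldsymbol\Sigma\cdot(M\mathbf B+D\mathbf E)$. The matrix $L$ is hermitian and anticommutes with $\boldsymbol\alpha$. Up to normalization, Giesen's equation is the case $N=2$, $m$ scalar, $M=0$, $D=d\tau_1$.

A *space inversion* is a unitary operator that transforms $H(\varphi,\mathbf A)$ into $H(\varphi(-\cdot),-\mathbf A(-\cdot))$ for all potentials. A *time inversion* is an antiunitary operator that transforms it into $H(\varphi,-\mathbf A)$. Neither is assumed to be local. Put $P_0\psi(x)=\beta\psi(-x)$ and $T_0=\gamma^1\gamma^3J$. These operators commute, with $P_0^2=1$ and $T_0^2=-1$.

**Note 1.** *The space inversions are exactly the operators $P=P_0\otimes p$, and the time inversions are exactly the operators $T=T_0\otimes t$. Here $p$ is unitary, $t$ is antiunitary, and each commutes with $m$ and $M$ and anticommutes with $D$.*

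*Proof:* Besides reflecting the potentials, $P_0$ replaces the system by $(m,M,-D)$, and $T_0\otimes J$ replaces it by $(\bar m,\bar M,-\bar D)$. It therefore suffices to consider a unitary $X$ that intertwines the Hamiltonians of two systems $(m,M,D)$ and $(m',M',D')$ for all potentials. We show that $X=1\otimes X_0$, where $X_0$ intertwines the triples.

Taking $\varphi=0$ and $\mathbf A=\nabla\chi$ shows that $X$ commutes with $\boldsymbol\alpha\cdot\nabla\chi$, and hence with its square $|\nabla\chi|^2$. These functions separate points, so $X$ is multiplication by a matrix function. That function commutes with $\boldsymbol\alpha$ and thus equals $1\otimes X_0+\gamma_5\otimes X_1$. The free Hamiltonians give, in the sense of distributions,

$$-i\boldsymbol\alpha\cdot\nabla X_0-i\boldsymbol\Sigma\cdot\nabla X_1+\beta(m'X_0-X_0m)+\beta\gamma_5(m'X_1+X_1m)=0 .$$

The Dirac matrices in this equation are linearly independent. Hence $X_0$ is constant and $m'X_0=X_0m$, while $X_1=0$ because the masses are positive. The terms containing $\mathbf E$ give $M'X_0=X_0M$ and $D'X_0=X_0D$. ∎

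The same proof applies to charge conjugations, which transform $H(\varphi,\mathbf A)$ into $-H(-\varphi,-\mathbf A)$. They are the operators $i\gamma^2J\otimes c$, with $c$ antiunitary and commuting with $m,M,D$. Likewise, the CP transformations are the operators $i\gamma^2JP_0\otimes t$. Thus a system is CP-invariant exactly when $t$ exists. If $p$ also exists, then $c=pt$ gives a charge conjugation. We call a time inversion *ordinary* if $T^2=-1$, that is, if $t^2=1$.

A system is *irreducible* if only scalars commute with $m,M,D$. Then $p$ and $t$ are unique up to phases, and $t^2$ and $(pt)^2$ are signs that no redefinition can change. We normalize $p^2=1$, so that $tpt^{-1}=\pm p$ with the sign $t^2(pt)^2$.

Table 1 lists the six classes of irreducible CP-invariant systems. Classes I–IV are Wigner's types. Classes V and VI have no space inversion.

| Class | $T^2$ | $(PT)^2$ | $N_0$, scalar $m$ | $N_0$, arbitrary $m$ |
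|---|---|---|---|---|
| I | $-1$ | $-1$ | 2 | 2 |
| II | $-1$ | $+1$ | 8 | 6 |
| III | $+1$ | $-1$ | 4 | 4 |
| IV | $+1$ | $+1$ | 10 | 8 |
| V | $-1$ | no $P$ | 3 | 2 |
| VI | $+1$ | no $P$ | 6 | 4 |

*Table 1: The classes, and the bounds of Note 3.*

**Note 2.** *A CP-invariant system has an ordinary time inversion if and only if each irreducible constituent of class III, IV or VI occurs an even number of times. It always has one if $N\le3$.*

*Proof:* Decompose the system into irreducible ones. The operator $t$ maps the copies of a constituent onto the copies of its mirror image $(\bar m,\bar M,-\bar D)$. If the two are inequivalent, they occur equally often, and exchanging them by $J$ gives a choice of $t$ with square $1$.

Otherwise $t$ acts on the $\rho$ copies as $t'\otimes u$, where $t'$ belongs to the constituent and $u$ is an arbitrary antiunitary on $\mathbb C^\rho$. If $t'^2=-1$, we need $u^2=-1$. This is possible exactly for even $\rho$.

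Finally, $t'^2=-1$ requires even dimension. In dimension two it forces $m$ and $M$ to be scalar, and $D$ alone is reducible. Such a constituent therefore has dimension at least four. ∎

For Giesen's equation, $p=\tau_3$ and $t=i\tau_2J$ are of type III. The equally valid choice $t=\tau_3J$ gives type I.

## Electric dipole moments

**Note 3.** *An irreducible system with $D\neq0$ and a given class exists if and only if $N\ge N_0$ and, in classes II, III, IV and VI, $N$ is even. The numbers $N_0$ are those of Table 1.*

*Proof:* Since $D\ne0$ anticommutes with $t$, we have $N\ge2$. In classes II, III, IV and VI, one of $t$ and $pt$ has square $-1$, so $N=2q$. In a suitable basis this operator is $K=i\tau_2J$, acting on each of $q$ blocks. The matrices commuting with $K$ are the $q\times q$ matrices of quaternions. We regard the quaternion units $\mathbf i,\mathbf j,\mathbf k$ as complex $2\times2$ matrices, distinct from the scalar $i$.

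*Lower bounds.* The bound $N\ge4$ for classes III and VI was shown in Note 2.

Suppose that $m$ is scalar. If $N=2$ and $t=J$, then $D$ is off-diagonal in a real eigenbasis of $M$, so $p=\tau_3$ exists. If $N=4$ and $t=K$, diagonalize the quaternionic matrix $M$. After rescaling the basis by unit quaternions,

$$-iD=\begin{pmatrix}u_1&v\\-v&u_2\end{pmatrix},$$

with $v$ real and $u_1,u_2$ imaginary quaternions. Take an imaginary unit quaternion $\mathbf n$ orthogonal to $u_1$ and $u_2$. Then $p=\operatorname{diag}(\mathbf n,-\mathbf n)$ gives a space inversion. This proves the remaining bounds for V and VI.

In classes II and IV, $pt=K$, so $m,M,D$ are all quaternionic. Draw a graph on $q$ vertices, with one edge for each nonzero entry above the diagonal of each matrix. Irreducibility requires it to be connected. Rescaling the basis makes the entries on a spanning tree real. If at most one other edge exists, some imaginary unit quaternion commutes with all entries, and the system is reducible. Hence there are at least $q+1$ edges.

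Now diagonalize $M$ if $m$ is scalar, and $m$ otherwise. In class II there are at most $q(q-1)/2$ or $q(q-1)$ edges, respectively. This gives $q\ge4$ or $q\ge3$.

In class IV, $p$ commutes with $K$ and can be diagonalized at the same time. The edges of $D$ join opposite parities, and those of $M$ join equal parities. There are at most $q^2/4$ or $q(q-1)/2$ edges, respectively. This gives $q\ge5$ or $q\ge4$.

*Smallest examples.* Let $\Delta=\operatorname{diag}(1,2,\dots)$, with blocks of size one in classes I and V and of size two otherwise. Table 2 gives the other nonzero blocks on or above the diagonal. In the first six rows, $m$ is scalar and $M=\Delta$. In the last four, $m=\Delta$. A $p$ not written as a diagonal matrix acts on each block.

| Class, $N$ | Nonzero blocks | $p$ | $t$ |
|---|---|---|---|
| I, 2 | $D_{12}=1$ | $\operatorname{diag}(1,-1)$ | $pJ$ |
| II, 8 | $D_{12}=D_{13}=D_{14}=D_{23}=\mathbf j,\ D_{24}=\mathbf k$ | $i\mathbf i$ | $pK$ |
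| III, 4 | $D_{11}=D_{12}=\tau_1,\ D_{22}=\tau_2$ | $\tau_3$ | $K$ |
| IV, 10 | $D_{13}=D_{14}=D_{15}=D_{23}=1,\ D_{24}=\mathbf j,\ D_{25}=\mathbf k$ | $\operatorname{diag}(1,1,-1,-1,-1)$ | $pK$ |
| V, 3 | $D_{12}=D_{13}=D_{23}=i$ | none | $J$ |
| VI, 6 | $D_{12}=D_{13}=D_{23}=i,\ D_{11}=i\mathbf i,\ D_{22}=i\mathbf j$ | none | $K$ |
| II, 6 | $M_{12}=M_{23}=1,\ M_{13}=\mathbf i,\ D_{12}=\mathbf j$ | $i\mathbf i$ | $pK$ |
| IV, 8 | $M_{12}=M_{23}=1,\ M_{13}=\mathbf i,\ D_{14}=1,\ D_{24}=\mathbf j$ | $\operatorname{diag}(1,1,1,-1)$ | $pK$ |
| V, 2 | $M_{12}=1,\ D_{12}=i$ | none | $J$ |
| VI, 4 | $M_{12}=1,\ D_{12}=i,\ D_{11}=i\mathbf i,\ D_{22}=i\mathbf j$ | none | $K$ |

*Table 2: The smallest irreducible systems.*

The relations of Note 1 can be checked block by block. A matrix commuting with $\Delta$ is block diagonal. If it also commutes with the listed entries, these make its blocks equal and, for blocks of size two, make them commute with two anticommuting matrices. It is therefore scalar.

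In classes V and VI, a possible $p$ would be block diagonal too. Its blocks would change sign along each edge of $D$ and agree along each edge of $M$. This is impossible in the listed examples.

*Larger examples.* Take a minimal subspace $\mathcal F\subset\mathbb C^N$ invariant under $t$, and under $p$ if it exists. Its dimension is one in classes I and V and two otherwise. Let $\iota$ be its inclusion, $m_1$ an eigenvalue of $m$, and $\mu$ a real number outside the spectrum of $M$. On $\mathbb C^N\oplus\mathcal F$ use

$$m\oplus m_1,\qquad M\oplus\mu,\qquad \begin{pmatrix}D&\iota\\ \iota^\dagger&0\end{pmatrix},\qquad p\oplus(-p|_{\mathcal F}),\qquad t\oplus(-t|_{\mathcal F}).$$

The required relations hold with the same signs. A commuting matrix preserves both summands and is scalar on the first. Because $\iota$ is injective, it is the same scalar on the second. A space inversion of the new system would restrict to one of the old system. The class is thus unchanged, and induction completes the proof. ∎

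The same check shows that the following system is irreducible and of type III:

$$m=\begin{pmatrix}m_1&0\\0&m_2\end{pmatrix},\qquad M=0,\qquad D=\begin{pmatrix}d_1\tau_1&d\tau_1\\ d\tau_1&d_2\tau_2\end{pmatrix}.\tag{2}$$

Here the blocks have size two, $m_1\ne m_2$ and $d\,d_1d_2\neq0$. Each mass belongs to a single Wigner doublet with a permanent dipole moment of Giesen's kind. The transition moment $d$ removes the ordinary time inversion and preserves C, P and T.

When each eigenspace of $m$ is a minimal subspace $\mathcal F$, permanent moments can occur only in classes III and VI. In the other classes the compression of $D$ to $\mathcal F$ is scalar, either by dimension or because it commutes with $K$. It also anticommutes with $t$, so it vanishes.

## Bound states in an electric field

Let $m_1<m_2<\dots$ be the distinct eigenvalues of $m$. Let $\mathcal C$ be the Banach space of real $C^1$ functions $\varphi$ for which $\varphi$ and $\nabla\varphi$ vanish at infinity, with the $C^1$ norm.

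For $\varphi\in\mathcal C$, the operator $H(\varphi)=H(\varphi,0)$ is a bounded, relatively compact perturbation of the free Hamiltonian $H_0$. Its spectrum in $(-m_1,m_1)$ is therefore discrete. We call these eigenvalues *levels*. A property is *generic* if it holds on a dense $G_\delta$ set of potentials.

Levels do occur. If $e\varphi=-m_l$ on a sufficiently large ball, slowly varying wave packets of mass $m_l$ at rest are approximate eigenfunctions with energy zero.

Let $\mathcal G$ be the group consisting of all time inversions and all unitaries $1\otimes x$ with $x$ commuting with $m,M,D$. It commutes with every $H(\varphi)$. A level is *irreducible* if its eigenspace has no proper nonzero complex subspace invariant under $\mathcal G$.

**Note 4.** *For every CP-invariant system and generic $\varphi\in\mathcal C$, all levels are irreducible. For an irreducible system of class I–IV, the same holds for generic even $\varphi$ when $P$ is adjoined to $\mathcal G$.*

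The proof is in the next section. For an irreducible system, $\mathcal G$ consists of the phase multiples of $1$ and $T$. An irreducible space is then spanned by a $T$-invariant vector if $T^2=1$, and by a pair $\psi,T\psi$ if $T^2=-1$. For even potentials, $\psi$ can be taken to have definite parity. This gives Table 3, in which all four of Wigner's types differ.

| Class | Each level, generic $\varphi$ | Each level, generic even $\varphi$ |
|---|---|---|
| I | two states | two states of equal parity |
| II | two states | two states of opposite parity |
| III | one state | two states of opposite parity |
| IV | one state | one state |
| V | two states | – |
| VI | one state | – |

*Table 3: Degeneracy of the bound states.*

**Note 5.** *A CP-invariant system has only levels of even multiplicity, for every $\varphi\in\mathcal C$, if and only if it has an ordinary time inversion.*

*Proof:* One direction is Kramers' theorem. If there is no ordinary time inversion, Note 2 gives a constituent of class III, IV or VI that occurs an odd number $\rho$ of times.

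The potentials for which this constituent has a level in $(-m_1,m_1)$ form a nonempty open set. Choose one that is generic both for the constituent and for the whole system. The level is simple for the constituent. The sum of its $\rho$ copies is $\mathcal G$-invariant, so by irreducibility it contains the whole eigenspace. The multiplicity is $\rho$. ∎

Thus the sixteen-component equation (2) generically has only simple levels. By Note 2, no CP-invariant system with fewer components has even one simple level. In particular, Giesen's equation has none.

## Stable levels

We use the standard perturbation theory of isolated eigenvalues [16]. Call a level $\lambda$ of $H(\varphi_0)$ *stable* if it does not split for any $\varphi$ in a neighbourhood of $\varphi_0$.

Fix a CP-invariant system and a stable level with $\varphi_0\in C_c^\infty$. Let $k$ be its multiplicity. Let $\Omega$ be the exterior of a closed ball about the origin that contains the support of $\varphi_0$. The first step enlarges the set of perturbations that cannot split the level.

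**Note 6.** *There is $\eta>0$ such that $\lambda$ is not split by any perturbation $f+gL$ with real $f,g\in C_c^\infty(\Omega)$ and $\|f\|_\infty,\|g\|_\infty<\eta$.*

*Proof:* Since $L$ anticommutes with $\boldsymbol\alpha$, the gradient of $\varphi$ can be removed:

$$
\begin{gathered}
e^{\varphi L}(H(\varphi)-z)e^{\varphi L}=-i\boldsymbol\alpha\cdot\nabla+G(\varphi)-zS(\varphi),\\
G(u)=e^{uL}(\beta m+eu)e^{uL},\qquad S(u)=e^{2uL}.
\end{gathered}\tag{3}
$$

Let $W=(W_1,W_2)$ be a pair of bounded measurable hermitian matrix functions with compact support in $\Omega$. Put

$$S_W=S(\varphi_0)+W_2,\qquad \mathcal D_W(z)=-i\boldsymbol\alpha\cdot\nabla+G(\varphi_0)+W_1-zS_W .$$

Take a small circle $\Gamma$ around $\lambda$. For $W$ in a sufficiently small ball $\|W\|_\infty<\varepsilon$, the function $S_W$ is uniformly positive, and $\mathcal D_W(z)^{-1}$ is given on $\Gamma$ by a uniformly convergent Neumann series. All $W$ below lie in this ball.

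We have $S_W^{-1/2}\mathcal D_W(z)S_W^{-1/2}=H_W-z$ with $H_W$ self-adjoint. Its spectral projection $\Pi_W$ for the interior of $\Gamma$ has rank $k$, and

$$Z_b(W):=-\frac1{2\pi i}\oint_\Gamma z^b\,\mathcal D_W(z)^{-1}dz=S_W^{-1/2}H_W^b\,\Pi_WS_W^{-1/2},\qquad b=0,1 .$$

Call $W$ *good* if $H_W$ has only one eigenvalue inside $\Gamma$. This is equivalent to $Z_0\otimes Z_1=Z_1\otimes Z_0$, an equation analytic in $W$.

Goodness is also preserved by weak-$*$ limits of sequences supported in a fixed compact set. Indeed, in each term of the Neumann series, the weakly convergent multiplication operators are separated and flanked by localized copies of $\mathcal D_0(z)^{-1}$. These are compact by Rellich's theorem. Approximating them by operators of finite rank shows that each term converges in norm. Hence $Z_0$ and $Z_1$ converge in norm.

Now put $w(u)=(G(u)-G(0),\,S(u)-S(0))$, and choose $u_0>0$ so that $\|w(u)\|<\varepsilon/2$ for $|u|\le u_0$. Let $h\in C_c^\infty(\Omega)$ satisfy $|h|\le u_0$. By (3), $H_{w(sh)}=H(\varphi_0+sh)$. Stability makes $w(sh)$ good for small $s$. By analyticity in $s$, $w(h)$ is good, however large $\nabla h$ may be.

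Take finitely many $|u_b|\le u_0$ and nonnegative $\theta_b\in C_c^\infty(\Omega)$ with $\sum_b\theta_b\le1$. Divide space into small cubes. In each cube let $h$ equal $u_b$ on the fraction of the volume given by the value of $\theta_b$ at the centre, and zero on the rest. Smooth $h$ on a set of small volume. As the cubes and this set shrink, $w(h)$ tends weak-$*$ to

$$\sum_b\theta_b\,w(u_b).\tag{4}$$

So (4) is good. Every real test function is a difference of nonnegative ones. By analyticity in their coefficients, every $W$ of the form (4) in the ball is therefore good, with arbitrary real $\theta_b\in C_c^\infty(\Omega)$.

It remains to show that $(1,0)$ and $(L,0)$ lie in the real span of the $w(u)$. Suppose a real linear functional $(\ell_1,\ell_2)$ annihilates this span. Then $eu\,\ell_1(e^{2uL})$ equals a finite linear combination of exponentials $e^{\omega u}$ with real $\omega$. The functions $e^{\omega u}$ and $ue^{\omega u}$ are linearly independent and $e\ne0$, so $\ell_1(e^{2uL})$ vanishes identically. Hence $\ell_1(1)=\ell_1(L)=0$.

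Thus $W=(f+gL,0)$ is good for small $f,g$. For this $W$ we have $H_W=H(\varphi_0)+f+gL$. ∎

The second step probes the eigenfunctions with distant perturbations. We need two standard facts.

**(A)** A square-integrable solution of $\Delta u=\kappa^2u$ outside a ball, with $\kappa>0$, satisfies
$$u(rn)=r^{-1}e^{-\kappa r}\bigl(u^\infty(n)+o(1)\bigr)$$
uniformly in the direction $n$. The *far field* $u^\infty$ is real analytic. If it vanishes, then $u$ vanishes outside the ball, as one sees by expanding in spherical harmonics.

Consequently, consider a finite sum of such solutions with distinct $\kappa\le\kappa_*$. If the sum is $o(r^{-1}e^{-\kappa_*r})$ in an open cone, then all the far fields vanish. One removes the terms in order of increasing $\kappa$.

**(B)** A smooth vector function on $\mathbb R^3$ that satisfies $|\Delta u|\le C(|u|+|\nabla u|)$ and vanishes on an open set vanishes identically [17].

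**Note 7.** *The stable level $\lambda$ is irreducible.*

*Proof:* Write the operators of Note 6 as $H_0+Q$. The matrix functions $Q$ are smooth, have compact support and commute with $\mathcal G$. Each operator has one level near $\lambda$, which we again denote by $\lambda$. The eigenspaces are isomorphic representations of $\mathcal G$, so it suffices to prove irreducibility for one $Q$.

Let $\Psi(x)$ be the $4N\times k$ matrix whose columns form an orthonormal basis of the eigenspace $E$. For a $k\times k$ matrix $Y$, write $Y\approx0$ if $Y$ is a multiple of the identity.

*Far fields.* Let $\Pi_l$ project onto the mass $m_l$. Put $\kappa_l=(m_l^2-\lambda^2)^{1/2}$ and $\kappa_*=\max_l\kappa_l$. For a *channel* $\nu=(l,n)$, with $n$ a unit vector, define

$$\zeta_\nu=\kappa_ln,\qquad \Lambda_\nu=\Pi_l(\lambda+\beta m_l+i\boldsymbol\alpha\cdot\zeta_\nu),\qquad a_\nu=\Lambda_\nu\int e^{\zeta_\nu\cdot y}Q(y)\Psi(y)\,dy .$$

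On the range of $\Pi_l$, the free resolvent has the kernel $(H_0+\lambda)\,e^{-\kappa_l|x|}/(4\pi|x|)$. The equation $\Psi=-(H_0-\lambda)^{-1}Q\Psi$ therefore gives, uniformly for bounded $y$,

$$\Pi_l\Psi(rn+y)=-\frac{e^{-\kappa_lr}}{4\pi r}\bigl(e^{-\zeta_\nu\cdot y}a_\nu+o(1)\bigr).\tag{5}$$

If all $a_\nu$ vanished, (A) would show that $\Psi$ has compact support. This is excluded by (B), whose hypothesis follows by applying $\boldsymbol\alpha\cdot\nabla$ to the eigenvalue equation. Let $l_0$ be the smallest $l$ such that $a_{(l,n)}\neq0$ for some $n$ and some $Q$.

*An induction.* We claim that, for every $Q$,

$$F+F^\dagger\approx0,\qquad F=a_{\nu_0}^\dagger\,\Lambda_{\nu_0}V_1\,\Lambda_{\nu_1}V_2\cdots\Lambda_{\nu_{j-1}}V_j\,a_{\nu_j}.\tag{6}$$

Here $\nu_0$ has mass index $l_0$, the other channels are arbitrary, and each of $V_1,\dots,V_j$ is $1$ or $L$. For $j=0$ we mean $F=a_{\nu_0}^\dagger a_{\nu_0}$.

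The level does not split when $f$ is varied. First-order perturbation theory therefore gives $\Psi(x)^\dagger\Psi(x)\approx0$ on $\Omega$. By (A), the components with $l<l_0$ vanish for large $x$. The leading term in (5) then proves (6) for $j=0$.

Assume (6) for some $j$. Differentiate it with respect to $Q$ in the direction $\delta Q=\chi(\cdot-x)V$. Here $V\in\{1,L\}$, the function $\chi\ge0$ is a fixed smooth bump near the origin, and $|x|$ is large. Choose the bases so that $\delta\Psi=-R^\perp\delta Q\,\Psi$, where $R^\perp$ is the reduced resolvent.

Both $\delta\lambda$ and $\|\delta\Psi\|_{L^2}$ are bounded uniformly in $x$. The only other contributions come from the explicit factors $Q$ in $a_{\nu_0}$ and $a_{\nu_j}$. Put

$$\zeta=\zeta_{\nu_j},\qquad X=a_{\nu_0}^\dagger\Lambda_{\nu_0}V_1\cdots V_j\Lambda_{\nu_j},$$

with $X=a_{\nu_0}^\dagger\Lambda_{\nu_0}$ for $j=0$. The differentiated relation is

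$$
\begin{gathered}
e^{\zeta\cdot x}U(x)+R(x)\approx0,\\
U(x)=\int\chi(y)e^{\zeta\cdot y}\bigl(XV\Psi(x+y)+\Psi(x+y)^\dagger VX^\dagger\bigr)\,dy .
\end{gathered}\tag{7}
$$

The remainder $R$ collects the terms with $\delta\lambda$ and $\delta\Psi$ and, for $j\ge1$, the explicit variation of $a_{\nu_0}$. For $j=0$ both explicit variations belong to $U$, and we have divided by two.

For fixed $x$, every term extends to an entire function of the direction $n_j$ of $\nu_j$. Write $X^\sharp$ for the extension of $X^\dagger$. Relation (7) persists on the connected complex sphere $n_j\cdot n_j=1$. For fixed complex $n_j$ we have $R(x)=O(e^{\kappa_*|x|})$, since for $j\ge1$ the direction of $\nu_0$ remains real.

Choose $n_j$ with $|\operatorname{Re}\zeta|>2\kappa_*$. By (7), the traceless part of $U$ is $o(r^{-1}e^{-\kappa_*r})$ in an open cone around $\operatorname{Re}\zeta$. Insert $\Psi=\sum_l\Pi_l\Psi$ in $U$. For large $x$ the $l$th term solves $\Delta u=\kappa_l^2u$, and by (5) its far field is

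$$-\frac1{4\pi}\Bigl(\int\chi(y)e^{(\zeta-\kappa_ln)\cdot y}dy\Bigr)\bigl(XVa_{(l,n)}+a_{(l,n)}^\dagger VX^\sharp\bigr).$$

The integral is nonzero if the support of $\chi$ is small enough. Fact (A) therefore gives

$$XVa_{(l,n)}+a_{(l,n)}^\dagger VX^\sharp\approx0$$

for all $l$ and all real $n$. This holds for $n_j$ in a nonempty open subset of the complex sphere, and hence on all of it. For real $n_j$ it is (6) with $j+1$ in place of $j$.

*The algebra.* Let $\mathcal A$ be the real algebra generated by $\beta$, $m$, $L$ and the components of $i\boldsymbol\alpha$. It is closed under adjoints and contains each $\Lambda_\nu$.

Sums and differences of $\Lambda_{(l,n)}$ and $\Lambda_{(l,-n)}$ give $\Pi_l(\lambda+\beta m_l)$ and $i\Pi_l\boldsymbol\alpha\cdot n$. The square of the latter is $-\Pi_l$. Thus the real algebra generated by the $\Lambda_\nu$ contains $1$, $\beta$, $m$ and $i\boldsymbol\alpha$. It follows that the words $V_1\Lambda_{\nu_1}\cdots\Lambda_{\nu_{j-1}}V_j$ span $\mathcal A$.

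Put $\Phi_\nu=\Lambda_\nu^\dagger a_\nu$. For channels $\nu,\nu'$ with mass index $l_0$, relation (6) now gives

$$\Phi_\nu^\dagger Y\Phi_{\nu'}+\bigl(\Phi_\nu^\dagger Y\Phi_{\nu'}\bigr)^\dagger\approx0\qquad\text{for all }Y\in\mathcal A.\tag{8}$$

A real-linear operator commuting with $\mathcal A$ splits into a linear and an antilinear part, each commuting with $\mathcal A$. The linear part is $1\otimes x$, with $x$ commuting with $m,M,D$. The antilinear part is $T$ times such a matrix. Hence the real commutant of $\mathcal A$ is spanned by $\mathcal G$. By the double commutant theorem, $\mathcal A$ contains every matrix that commutes with $\mathcal G$.

*Conclusion.* Choose $Q$ and a channel $\nu$ of mass index $l_0$ with $a_\nu\ne0$. Since $a_\nu$ has its columns in the range of $\Lambda_\nu$, the matrix $\Phi=\Phi_\nu$ is nonzero. By (8), $\Phi^\dagger\Phi$ is a positive multiple of the identity. Regarded as a map $E\to\mathbb C^{4N}$, $\Phi$ commutes with $\mathcal G$.

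Let $E_1\ne0$ be an invariant subspace of $E$, and let $Y$ be the orthogonal projection onto $\Phi E_1$. Then $Y\in\mathcal A$, so $\Phi^\dagger Y\Phi$ is a multiple of the identity. It agrees with $\Phi^\dagger\Phi$ on $E_1$, and therefore everywhere. Thus $Y\Phi=\Phi$. Since $\Phi$ is injective, $E_1=E$. ∎

*Proof of Note 4:* Let $I\subset(-m_1,m_1)$ be a compact interval. The potentials whose levels in $I$ are all irreducible form an open set, because nearby spectral subspaces are isomorphic representations of $\mathcal G$.

This set is also dense. Given an open set of potentials, shrink it and slightly enlarge $I$ so that no level meets an endpoint and the total multiplicity in $I$ is constant. The number of distinct levels in $I$ is bounded and lower semicontinuous. It therefore takes its maximum on a nonempty open subset, which contains some $\varphi_0\in C_c^\infty$. All levels of $\varphi_0$ in $I$ are stable, and hence irreducible by Note 7. Baire's theorem, applied to intervals exhausting $(-m_1,m_1)$, proves the first assertion.

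For even potentials, take $\varphi_0,h,\theta_b,f,g$ even throughout. Note 6 and the preceding density argument are unchanged. Note 7 needs three modifications.

1. Let $\mathsf P$ be the $k\times k$ matrix of $P$ on $E$, so that $(\beta\otimes p)\Psi(-x)=\Psi(x)\mathsf P$. Read $Y\approx0$ as saying that $Y+\mathsf PY\mathsf P$ is a multiple of the identity. First-order perturbation theory with even $f$ gives $\Psi(x)^\dagger\Psi(x)\approx0$ in this sense. The traceless part of $Y+\mathsf PY\mathsf P$ replaces that of $Y$ in the induction.

2. Add the mirror image of the bump to $\delta Q$. With our choice of bases, $\delta\mathsf P=0$. In the cone around $\operatorname{Re}\zeta$, the mirror bump contributes $O(e^{\kappa_*|x|})$ and can be included in $R$. Hence (6) and (8) hold in the modified sense.

3. In the conclusion use $\Phi=(\Phi_{(l_0,n)},\Phi_{(l_0,-n)})$, which maps $E$ into $\mathbb C^{4N}\oplus\mathbb C^{4N}$. It also commutes with $P$, if $P$ acts there by $(u,v)\mapsto((\beta\otimes p)v,(\beta\otimes p)u)$. By (8), $\Phi^\dagger Y\Phi\approx0$ for every hermitian $Y$ whose four blocks lie in $\mathcal A$. This includes $Y=1$ and the projection onto $\Phi E_1$, where $E_1$ is invariant under $\mathcal G$ and $P$. For these two choices $\Phi^\dagger Y\Phi$ commutes with $\mathsf P$, so it is a multiple of the identity.

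As before, $E_1=E$. ∎
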